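\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\PP{{\mathbb P}}
\newcommand\E{{\mathbb E}}
\newcommand\W{{\mathrm W}_1}
\newcommand\cT{{\mathcal T}}
\newcommand\cB{{\mathcal B}}
\newcommand\one{{\mathbf 1}}

\begin{document}

\begin{center}
\textbf{\LARGE A calculus proof of} \\
\vskip 2mm
\textbf{\LARGE the AKT optimal matching theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 7mm

\begin{abstract}
\noindent
We prove both halves of the Ajtai-Koml\'os-Tusn\'ady (AKT) matching theorem
by direct computations in the unit square. The upper bound comes from
integrating a gradient along segments. It holds in every dimension, for
pairwise independent samples with arbitrary distributions, and with explicit
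constants. The lower bound comes from a sum of hat functions on nested
triangles, whose gradient is controlled by Chebyshev's inequality. Neither
Fourier analysis nor Lipschitz approximation of Sobolev functions is needed.
\end{abstract}

\section{Introduction} \label{sec.1}

Let $X_1,\ldots,X_n,Y_1,\ldots,Y_n$ be independent points drawn uniformly
from $[0,1]^2$. The theorem of M.~Ajtai, J.~Koml\'os and G.~Tusn\'ady
\cite{AKT84} gives the order of the cost of the best pairing between the two
samples,
\begin{equation} \label{eq.akt}
\E\bigg(\min_\sigma\, \frac1n \sum_{k=1}^n |X_k-Y_{\sigma(k)}|\bigg)
\,\sim\, \sqrt{\frac{\log n}{n}}\,.
\end{equation}
In this formula $\sigma$ is a permutation of $\{1,\ldots,n\}$, distances are
Euclidean, and $\sim$ indicates that the ratio of the two sides stays between
two positive constants for $n\geq2$.

The original argument is based on dyadic partitions. M.~Talagrand reached the
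upper bound through majorizing measures and extended it to arbitrary
distributions \cite{T92,T14}. L.~Ambrosio, F.~Stra and D.~Trevisan
\cite{AST19} approached the problem through the heat flow and the Poisson
equation. This line of work has recently led to the exact asymptotic constant
for the linear cost, on the torus \cite{AGGT26} and, for one sample, on the
square \cite{HWWM26}, by much longer arguments.

The simplest proof of \eqref{eq.akt} that we know of is due to S.~Bobkov and
M.~Ledoux \cite{BL21}; see also \cite[Section~2.4]{CNR24} for the upper bound.
They transfer the problem to the torus, expand the test functions in Fourier
series, smooth with the heat kernel and estimate a lattice sum. Their main
theorem covers all dimensions, arbitrary distributions and pairwise
independent samples. For the lower bound they follow \cite{AST19}, and turn
the solution of a Poisson equation into a Lipschitz function by a Lusin-type
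approximation theorem \cite{AF84}, which rests on the maximal inequality.
The other known route to the lower bound, going back to \cite{AKT84}
(cf.~\cite{T14}), adds up bumps on dyadic squares and stops where the slope
becomes too large. M.~Huesmann, F.~Mattesini and F.~Otto \cite{HMO21} gave a
version of it based on martingales and concentration. The introductory notes
\cite{MO25} present part of this argument and refer to \cite{HMO21} for the
rest.

This note gives a shorter and more elementary proof of \eqref{eq.akt} and of
the main theorem of \cite{BL21}. For the upper bound we keep the plan of
\cite{AST19,BL21}, which is to regularize and then compute a variance in a
Hilbert space. But a single identity, obtained by differentiating an average
over a shrinking cube, replaces the torus, the Fourier series, the heat kernel
and the lattice sum. The identity is a truncated form of the classical formula
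behind the Poincar\'e inequality on convex sets \cite[Lemma~7.16]{GT01} and
Bogovskii's solution of the divergence equation \cite{B79}. Bounding a
transport cost by the norm of a vector field is M.~Beckmann's idea \cite{B52},
and the Coulomb transport inequality of \cite{CHM18} is a close relative of
the bound used here.

For the lower bound we keep the stopping idea of \cite{AKT84} and the
martingale viewpoint of \cite{HMO21}, but place R.~Courant's hat functions
\cite{C43} on triangles that are cut into nine at each step. The gradient
built so far is then constant wherever a new bump is added, a device familiar
from convex integration (cf.~\cite{MS03}). As a result, different scales are
exactly orthogonal, and the stopped region is small for every configuration
of the points. The only probabilistic input left is the fourth moment of a
sum of independent real variables. Our contribution lies in these two
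choices, which we have not seen applied to the matching problem.

Section~\ref{sec.2} recalls the dual form of the problem. The identity is
derived in Section~\ref{sec.3} and gives the upper bound in
Section~\ref{sec.4}. The test function is built in Section~\ref{sec.5} and
gives the lower bound in Section~\ref{sec.6}. Section~\ref{sec.7}, on which
nothing else depends, recovers two extensions from \cite{BL21}.

\section{Kantorovich duality} \label{sec.2}

Throughout, $Q=[0,1]^d$, and $\|\cdot\|$ is the norm of $L^2(Q,dx;\R^d)$.
For probability measures $\mu,\nu$ on $Q$, let $\W(\mu,\nu)$ be the least
value of $\int|x-y|\,d\pi(x,y)$ over the couplings $\pi$ of $\mu$ and $\nu$.
We use two textbook facts (cf.~\cite{V03}). The first is Birkhoff's theorem,
by which the empirical measures $\mu_n=\frac1n\sum_{k}\delta_{X_k}$ and
$\nu_n=\frac1n\sum_{k}\delta_{Y_k}$ satisfy
$$
\W(\mu_n,\nu_n)\,=\,\min_\sigma\,\frac1n\sum_{k=1}^n|X_k-Y_{\sigma(k)}|.
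$$
The second is the Kantorovich-Rubinstein formula
\begin{equation} \label{eq.kr}
\W(\mu,\nu)\,=\,\sup_u\int_Q u\,d(\mu-\nu),
\end{equation}
where $u$ ranges over the $1$-Lipschitz functions on $Q$ or, equivalently, on
$\R^d$. By mollification, smooth functions with $|\nabla u|\leq1$ give the
same supremum.

\section{Integration along segments} \label{sec.3}

For $x\in Q$ and $0<t\leq1$, the set $Q_{x,t}=(1-t)x+tQ$ is a cube of side
$t$ which contains $x$ and lies in $Q$. Let $u$ be smooth with
$|\nabla u|\leq1$, and consider its average over this cube,
$$
A_tu(x)\,=\,\int_Q u\big((1-t)x+ty\big)\,dy.
$$
Then $|A_tu-u|\leq t\sqrt d$ on $Q$, and $A_1u$ is a constant.
Differentiate in $t$ and substitute $z=(1-t)x+ty$, so that $y-x=(z-x)/t$ and
$dy=t^{-d}dz$. This gives
$$
\partial_tA_tu(x)\,=\,\frac1{t^{d+1}}\int_{Q_{x,t}}
\langle\nabla u(z),z-x\rangle\,dz.
$$
Now fix $0<r\leq1$ and integrate from $r$ to $1$:
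\begin{equation} \label{eq.identity}
A_ru(x)\,=\,A_1u+\int_Q\langle\nabla u(z),F_x(z)\rangle\,dz,
\qquad
F_x(z)\,=\,(x-z)\int_r^1\one_{Q_{x,t}}(z)\,\frac{dt}{t^{d+1}}\,.
\end{equation}
The function $(x,z)\mapsto F_x(z)$ is bounded and measurable, and does not
depend on $u$. When \eqref{eq.identity} is integrated against $\mu-\nu$, the
constant disappears. Since $\|\nabla u\|\leq1$, the Cauchy-Schwarz inequality
yields
$$
\int_Q u\,d(\mu-\nu)\,\leq\,2r\sqrt d+\int_QA_ru\,d(\mu-\nu)
\,\leq\,2r\sqrt d+\bigg\|\int_QF_x\,d(\mu-\nu)(x)\bigg\|.
$$
To estimate $\|F_x\|$, note that $|x-z|\leq t\sqrt d$ on $Q_{x,t}$, so that
$|F_x|\leq\sqrt d\int_r^1t^{-d}\,\one_{Q_{x,t}}\,dt$. Expanding the square,
$$
\|F_x\|^2\,\leq\,2d\int_r^1\!\int_r^t
\frac{\mathrm{vol}(Q_{x,s}\cap Q_{x,t})}{s^d\,t^d}\,ds\,dt
\,\leq\,2d\int_r^1t^{1-d}\,dt,
$$
because $Q_{x,s}$ has volume $s^d$. In view of \eqref{eq.kr}, we have proved
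the following.

\begin{proposition} \label{prop.field}
Let $0<r\leq1$ and let $F_x$ be given by \eqref{eq.identity}. For all
probability measures $\mu,\nu$ on $Q$,
$$
\W(\mu,\nu)\,\leq\,2r\sqrt d+\bigg\|\int_QF_x\,d(\mu-\nu)(x)\bigg\|.
$$
Moreover, $\|F_x\|^2\leq2d\int_r^1t^{1-d}\,dt$ for every $x\in Q$.
\end{proposition}

\section{Application to the upper bound} \label{sec.4}

Suppose that the pairs $(X_k,Y_k)$, $1\leq k\leq n$, take values in
$Q\times Q$ and are pairwise independent, and that $X_k$ has the same law as
$Y_k$ for each $k$. Set $G_k=F_{X_k}-F_{Y_k}$. At each point $z$ the random
vectors $G_k(z)$ are centered and pairwise independent. Hence
\begin{equation} \label{eq.variance}
\E\bigg(\bigg\|\frac1n\sum_{k=1}^nG_k\bigg\|^2\bigg)
\,=\,\frac1{n^2}\sum_{k=1}^n\E\big(\|G_k\|^2\big)
\,\leq\,\frac4n\,\sup_{x\in Q}\|F_x\|^2,
\end{equation}
and Proposition~\ref{prop.field} gives
\begin{equation} \label{eq.upper}
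\E\big(\W(\mu_n,\nu_n)\big)\,\leq\,
2\sqrt d\,\bigg[\,r+\bigg(\frac2n\int_r^1t^{1-d}\,dt\bigg)^{1/2}\bigg].
\end{equation}
Take $r=n^{-1/d}$. The integral is at most $1$ if $d=1$, equals
$\frac12\log n$ if $d=2$, and is at most $r^{2-d}=nr^2$ if $d\geq3$.
These are the three expected rates. For $d=2$ the right-hand side of
\eqref{eq.upper} is $2\sqrt2\,(1+\sqrt{\log n}\,)/\sqrt n$, and for $d\geq3$
it is at most $2(1+\sqrt2)\sqrt d\,r$.

When $d=1$ the constant can be improved. Since $u(x)=u(0)+\int_0^xu'(z)\,dz$,
the same argument applies with $r=0$ and with $\one_{[0,x]}$ in place of
$F_x$, and then $\|G_k\|\leq1$. We arrive at the following statement.

\begin{theorem} \label{thm.upper}
Let $(X_1,Y_1),\ldots,(X_n,Y_n)$ be pairwise independent random pairs of
points of $[0,1]^d$. Assume that $X_k$ and $Y_k$ have the same law, which may
depend on $k$. Then
$$
\E\big(\W(\mu_n,\nu_n)\big)\,\leq\,
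\begin{cases}
\frac1{\sqrt n} & \text{if \, $d=1$,}\\[1mm]
4\,\sqrt{\frac{1+\log n}{n}} & \text{if \, $d=2$,}\\[1mm]
\frac{5\sqrt d}{n^{1/d}} & \text{if \, $d\geq3$.}
\end{cases}
$$
\end{theorem}

This is Theorem~3 of \cite{BL21} together with its quantitative form, in which
the constants are $2$, $10$ and $16$ instead of $1$, $4$ and $5$. The case
$d=2$ contains the upper bound in \eqref{eq.akt}.

\section{Hat functions} \label{sec.5}

In this section $d=2$ and nothing is random. For $j\geq0$, the lines on which
$x_1$, $x_2$ or $x_1-x_2$ belongs to $3^{-j}\Z$ cut $Q$ into a family $\cT_j$
of $2\cdot9^j$ congruent right triangles. Each $T\in\cT_j$ is the union of
nine triangles of $\cT_{j+1}$, six of which form a hexagon around the centroid
$c$ of $T$.

\begin{center}
\begin{tikzpicture}[scale=0.9]
\fill[gray!25] (1,0)--(2,0)--(3,1)--(3,2)--(2,2)--(1,1)--cycle;
\draw[thick] (0,0)--(3,0)--(3,3)--cycle;
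\draw (1,0)--(1,1) (2,0)--(2,2) (1,1)--(3,1) (2,2)--(3,2)
      (1,0)--(3,2) (2,0)--(3,1);
\fill (2,1) circle (2pt) node[above left] {$c$};
\node[below] at (0.5,0) {$h$};
\end{tikzpicture}
\end{center}

\noindent
Let $\varphi_T$ be the pyramid of height $h=3^{-j-1}$ over this hexagon,
$$
\varphi_T(c+z)\,=\,\big(h-\max\{|z_1|,|z_2|,|z_1-z_2|\}\big)^+ .
$$
Up to a translation and an exchange of coordinates,
$T=\{0\leq x_2\leq x_1\leq3h\}$ and $c=(2h,h)$, as in the picture. The
function $\varphi_T$ is continuous, vanishes outside the interior of $T$, and
is affine on each triangle of $\cT_{j+1}$. On the six shaded triangles its
gradient takes the six values $\pm(1,0)$, $\pm(0,1)$, $\pm(1,-1)$. For
$0\leq s\leq h$, the set $\{\varphi_T>s\}$ has area $3(h-s)^2$. Therefore
\begin{equation} \label{eq.hat}
|\nabla\varphi_T|\leq\sqrt2,\qquad
\int_T\nabla\varphi_T\,dx=0,\qquad
\int_T\varphi_T\,dx=h^3,\qquad
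\int_T\varphi_T^2\,dx=\frac{h^4}2\,.
\end{equation}

A signed sum of $N$ generations of these functions may have a slope of order
$N$. We show that leaving out a few terms brings the slope down to order
$\sqrt N$. Fix $N\geq1$ and signs $\varepsilon_T=\pm1$, and start from
$u_0=0$. Suppose that $u_j$ is continuous on $Q$ and affine on each triangle
of $\cT_j$. Let $\cB_j$ be the set of those $T\in\cT_j$ on which
$|\nabla u_j|>5\sqrt{2N}$, and put
$$
u_{j+1}\,=\,u_j+\sum_{T\in\cT_j\setminus\cB_j}\varepsilon_T\,\varphi_T.
$$
This function is continuous and affine on each triangle of $\cT_{j+1}$, so
the construction can go on.

The gradient is changed only where its length is at most $5\sqrt{2N}$, and
then by at most $\sqrt2$. Hence $|\nabla u_j|\leq6\sqrt{2N}$ for all $j$.
Next, on each $T\in\cT_j$ the vector $\nabla u_j$ is constant while
$\nabla\varphi_T$ has mean zero. The two are thus orthogonal in $L^2(T)$, and
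$$
\|\nabla u_{j+1}\|^2\,=\,\|\nabla u_j\|^2
+\sum_{T\in\cT_j\setminus\cB_j}\|\nabla\varphi_T\|^2
\,\leq\,\|\nabla u_j\|^2+2.
$$
So $\|\nabla u_j\|^2\leq2N$ for $j\leq N$, and by Chebyshev's inequality the
triangles of $\cB_j$ have total area at most $\frac1{25}$. Taking $u=u_N$, we
obtain the next lemma.

\begin{lemma} \label{lem.hat}
For every $N\geq1$ and every choice of signs $\varepsilon_T$, there are sets
$\cB_j\subset\cT_j$, $0\leq j<N$, with $\#\cB_j\leq\frac1{25}\,\#\cT_j$, such
that
$$
u\,=\,\sum_{j=0}^{N-1}\ \sum_{T\in\cT_j\setminus\cB_j}\varepsilon_T\,\varphi_T
$$
is Lipschitz on $[0,1]^2$ with constant at most $6\sqrt{2N}$.
\end{lemma}

\section{Lower bound} \label{sec.6}

Let $X_1,\ldots,X_n,Y_1,\ldots,Y_n$ now be independent and uniform on
$[0,1]^2$. Assume that $n\geq9$, and let $N$ be the largest integer with
$9^N\leq n$. For each triangle $T$, set
$$
Z_T\,=\,\sum_{k=1}^n\big(\varphi_T(X_k)-\varphi_T(Y_k)\big).
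$$
Apply Lemma~\ref{lem.hat} with signs such that $\varepsilon_TZ_T=|Z_T|$.
Using the resulting function $u$ in \eqref{eq.kr},
\begin{equation} \label{eq.test}
6\sqrt{2N}\;n\,\W(\mu_n,\nu_n)\,\geq\,\sum_{k=1}^n\big(u(X_k)-u(Y_k)\big)
\,=\,\sum_{j=0}^{N-1}\ \sum_{T\in\cT_j\setminus\cB_j}|Z_T|.
\end{equation}
We check that each generation contributes at least a constant times $\sqrt n$
on average.

Fix $j<N$, and write $h=3^{-j-1}$ and $m=\#\cT_j=\frac2{9h^2}$. For
$T\in\cT_j$, the variable $Z_T$ is a sum of $n$ independent centered terms
bounded by $h$. By \eqref{eq.hat}, its variance is
$$
s^2\,=\,2n\Big(\frac{h^4}2-h^6\Big)\,\geq\,\frac{nh^4}2\,\geq\,\frac{h^2}2\,,
$$
since $h\leq\frac13$ and $nh^2\geq1$. Expanding the fourth power gives
$\E(Z_T^4)\leq3s^4+h^2s^2\leq5s^4$. By H\"older's inequality,
\begin{equation} \label{eq.holder}
\E\big(|Z_T|\big)\,\geq\,\frac{[\E(Z_T^2)]^{3/2}}{[\E(Z_T^4)]^{1/2}}
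\,\geq\,\frac s{\sqrt5}\,\geq\,\frac{2s}5\,.
\end{equation}
The set $\cB_j$ is random, but it never has more than $\frac m{25}$ elements.
The Cauchy-Schwarz and Jensen inequalities therefore give
$$
\E\bigg(\sum_{T\in\cB_j}|Z_T|\bigg)
\,\leq\,\bigg(\frac m{25}\sum_{T\in\cT_j}\E(Z_T^2)\bigg)^{1/2}
\,=\,\frac{ms}5\,.
$$
Summing \eqref{eq.holder} over $\cT_j$ and subtracting,
$$
\E\bigg(\sum_{T\in\cT_j\setminus\cB_j}|Z_T|\bigg)
\,\geq\,\frac{ms}5\,\geq\,\frac{\sqrt{2n}}{45}\,.
$$
It now follows from \eqref{eq.test} that
$\E(\W(\mu_n,\nu_n))\geq\frac1{270}\sqrt{N/n}$. Since
$N\geq\frac{\log n}{2\log9}$, we reach the following conclusion.

\begin{theorem} \label{thm.lower}
If $X_1,\ldots,X_n,Y_1,\ldots,Y_n$ are independent and uniform on $[0,1]^2$,
and $n\geq9$, then
$$
\E\big(\W(\mu_n,\nu_n)\big)\,\geq\,\frac1{600}\,\sqrt{\frac{\log n}n}\,.
$$
\end{theorem}

The expectation is positive for $2\leq n\leq8$ as well, so
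Theorems~\ref{thm.upper} and~\ref{thm.lower} together prove \eqref{eq.akt}.

This construction needs triangles. A continuous function that is affine on
every cell of a square grid has the form $f(x_1)+g(x_2)$, so it cannot be a
nonzero bump with compact support. With squares, the gradient inherited from
the earlier generations varies within the cells, and that variation has to be
estimated.

For completeness, we recall the standard reasons why the other two rates of
Theorem~\ref{thm.upper} are attained by independent uniform samples. If
$d=1$, take $u(x)=x$ in \eqref{eq.kr}. The sum $Z=\sum_k(X_k-Y_k)$ has
variance $s^2=\frac n6$ and $\E(Z^4)\leq3s^4+s^2\leq9s^4$. As in
\eqref{eq.holder}, $\E(|Z|)\geq\frac s3$, and so
$\E(\W(\mu_n,\nu_n))\geq\frac1{3\sqrt{6n}}$. If $d\geq3$, let
$a=\frac14\,n^{-1/d}$. The probability that some $Y_\ell$ lies within distance
$a$ of a given $X_k$ is at most $n(2a)^d\leq\frac12$. Hence
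$\E(\W(\mu_n,\nu_n))\geq\E(\min_\ell|X_1-Y_\ell|)\geq\frac18\,n^{-1/d}$.

\section{Dependent samples} \label{sec.7}

Independence entered the upper bound only through \eqref{eq.variance}. That
step adapts to the two other models of \cite{BL21}. Write
$M=\sup_{x\in Q}\|F_x\|$.

Consider first fixed points $x_1,\ldots,x_L$ of $Q$, $L\geq2$, and a uniformly
chosen subset $\tau$ of $\{1,\ldots,L\}$ with $n$ elements. Let
$\mu_\tau=\frac1n\sum_{i\in\tau}\delta_{x_i}$ and
$\mu=\frac1L\sum_{i=1}^L\delta_{x_i}$. The fields
$H_i=F_{x_i}-\int F_x\,d\mu(x)$ add up to zero, so that
$\sum_{i\neq j}\langle H_i,H_j\rangle_{L^2}\leq0$. Consequently
$$
\E\bigg(\bigg\|\sum_{i\in\tau}H_i\bigg\|^2\bigg)
\,=\,\frac nL\sum_{i=1}^L\|H_i\|^2
+\frac{n(n-1)}{L(L-1)}\sum_{i\neq j}\langle H_i,H_j\rangle_{L^2}
\,\leq\,nM^2.
$$
The bounds of Theorem~\ref{thm.upper} thus hold for $\E(\W(\mu_\tau,\mu))$,
using $\one_{[0,x]}$ again when $d=1$. This contains Corollary~5 of
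\cite{BL21}.

Next, let $X_k$ and $Y_k$ have the same law for each $k$, and replace pairwise
independence by the condition $\sum_{\ell\geq1}\alpha(\ell)<\infty$. Here
$\alpha(\ell)$ is the supremum of $|\PP(A\cap B)-\PP(A)\PP(B)|$ over
$A\in\sigma(X_j,Y_j)$ and $B\in\sigma(X_k,Y_k)$ with $|j-k|\geq\ell$. For this
extension alone we quote the covariance inequality of H.~Dehling and
W.~Philipp \cite{DP82}. It states that if $G,G'$ are centered random vectors
of norm at most $K$ in a separable Hilbert space, and
$|\PP(A\cap B)-\PP(A)\PP(B)|\leq\alpha$ for all $A\in\sigma(G)$ and
$B\in\sigma(G')$, then $|\E\langle G,G'\rangle|\leq C\alpha K^2$ with a
universal constant $C$. In place of \eqref{eq.variance} we get
$$
\E\bigg(\bigg\|\frac1n\sum_{k=1}^nG_k\bigg\|^2\bigg)
\,\leq\,\frac{4M^2}n\bigg(1+2C\sum_{\ell\geq1}\alpha(\ell)\bigg).
$$
The three rates of Theorem~\ref{thm.upper} are therefore unchanged, which is
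Corollary~4 of \cite{BL21}.

\end{document}
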